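# A short proof of constant competitiveness for stochastic weighted caching with predictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chawla and Christou proved that weighted caching with Poisson requests and perfect next-request predictions admits an efficient deterministic 15.75-competitive policy. We give a short, self-contained proof, with ratio 14. The policy splits the pages into groups. Each group nominates its heaviest page that is currently in a long gap between requests, and on a miss the policy evicts a nominee. One induction bounds the cost of a group, and counting fetches in time windows bounds the optimum from below. For optional admission, the same argument improves the ratio from 42 to 6.

## 1. Introduction

### The model

We use the model of [CC]. There are $n$ pages and a cache of size $k$, with $1\le k<n$ (the case $k=n$ is trivial). Put $r=n-k$. Page $p$ has a known weight $w_p\ge0$ and is requested by a Poisson process of known rate $\mu_p>0$, independently of the other pages. Write
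$$q_p=\mu_pw_p .$$

A requested page must be in the cache immediately after its request (*mandatory admission*), and fetching $p$ costs $w_p$. Each request reveals to the online policy the exact time of the next request to the same page (*perfect per-request predictions*).

The *rate* of a policy is
$$\limsup_{T\to\infty}\frac{\mathbb E[\text{cost in }[0,T]]}{T}.$$
It is unaffected by start-up costs of finite expectation. Let $\mathrm{OPT}$ be the rate of the hindsight optimum, which for each $T$ sees all requests in $[0,T]$ in advance.

### Previous results

Without predictions, the optimal randomized competitive ratio for weighted caching is $\Theta(\log k)$ [F+, BBN]. The lower bound already holds for independent uniform requests.

Per-request predictions were introduced in [LV]. When they are perfect, they suffice to run Belady's optimal rule for unit weights [B]. For general weights and adversarial requests, the $\Omega(\log k)$ lower bound survives perfect predictions [JPS]; see [B+] for tight bounds in terms of the number of distinct weights.

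Chawla and Christou showed that stochastic requests and predictions together give a constant ratio. Their main theorem [CC, Theorem 1.1] gives an efficient deterministic policy of rate at most $15.75\,\mathrm{OPT}$. We know of no other proof of a constant ratio in this model.

### What is new

We prove their theorem in full, with a smaller constant.

> **Theorem.** Every instance admits a deterministic online policy that, given perfect per-request predictions, has rate at most $14\,\mathrm{OPT}$. The policy needs $O(n\log n)$ operations of preprocessing and $O(n)$ operations per request.

Operations here are real arithmetic, comparisons and exponentials.

The main contribution is the proof, which uses only elementary properties of Poisson processes. The proof in [CC, Section 4 and Appendices C.1 and D] needs the following:

- two convex relaxations of the optimum;
- a contracted instance, with simulations in both directions;
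- a threshold policy with special buffer pages, optimized over prefixes and pairs of pages;
- a partition derived from optimality conditions and analysed through numerical estimates of infinite series.

Three short lemmas replace all of this. Lemma 1, the main new idea, orders the pages by *weight* and gives each its own threshold. The cost then satisfies a one-step recursion, and there is no failure event to handle. Lemma 2 deals with mandatory admission by keeping one spare candidate for eviction. Lemma 3 bounds the optimum by a direct count. Section 6 credits the ideas we retain. We do not address the further results of [CC] on erroneous predictions, or their lower bound of $1.001$.

## 2. Nominating pages for eviction

A *gap* of a page is an interval $[s,t)$ between two consecutive requests to it. The predictions reveal the length of each gap when it begins. So once every page has been requested, the policy always knows the length of every page's current gap. Until then it may evict by any fixed rule, at finite expected cost.

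For the analysis, we extend the request processes to the whole real line, which makes them stationary. Almost surely no two requests coincide. We use two standard facts about a Poisson process of rate $\mu$. For $\theta\ge0$:

- **(P1)** Gaps of length at least $\theta/\mu$ begin at rate $\mu e^{-\theta}$, and end at the same rate.
- **(P2)** A fixed time lies in such a gap with probability $(1+\theta)e^{-\theta}$. Indeed, its distances to the previous and next requests are independent exponentials of rate $\mu$.

A *nomination rule* on a set $S$ of pages maintains a *nominee* $H(t)\in S$, updated only at requests to $S$. We write $H(t)$ for its value after any update at time $t$, and $H(t^-)$ for its value just before. The rule is *charged* $w_p$ at time $t$ if $H(t^-)=p$ and either $p$ is requested at $t$ or $H(t)\ne p$. The *rate* of the rule is its expected charge per unit time. For example, the constant rule on $\{p\}$ has rate $q_p$.

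For a parameter $\lambda>0$, define the *mass* of page $p$ as
$$z_p=e^{-2q_p/\lambda}\in(0,1].$$
The first lemma says that one unit of mass provides a nominee at rate $\lambda$.

**Lemma 1.** *Consider pages $1,\dots,m$ with $w_1\le\dots\le w_m$. Put $Z_0=0$ and $Z_i=z_1+\dots+z_i$, and suppose that $Z_{m-1}<1\le Z_m$. Call a gap of page $i$ long if its length is at least $2w_iZ_{i-1}/\lambda$, and short otherwise. Then the rule*

> *nominate the page of largest index whose current gap is long*

*has rate at most $\lambda$.*

*Proof.* Every gap of page 1 is long, so the rule is well defined. Let $H_i$ be the same rule restricted to pages $1,\dots,i$, and let $v_i$ be its rate. We show by induction that $v_i\le\lambda/Z_i$. First,
$$v_1=q_1=\tfrac\lambda2\ln(1/z_1)\le\lambda/z_1 .$$

Now let $i\ge2$, and put $Z=Z_{i-1}\in(0,1)$ and $\theta=2q_iZ/\lambda$. The threshold for page $i$ is then $\theta/\mu_i$. The rule $H_i$ nominates $i$ during the long gaps of $i$, and copies $H_{i-1}$ during the short ones. Its charges are therefore of two kinds.

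- *Charges at an endpoint of a long gap of $i$.* Each is at most $w_i$, because $i$ is the heaviest page involved. By (P1), they contribute at most $2q_ie^{-\theta}$ to the rate.
- *Charges of $H_{i-1}$ that fall inside a short gap of $i$.* The charges of $H_{i-1}$ are independent of the requests to $i$. By (P2), these contribute $\bigl(1-(1+\theta)e^{-\theta}\bigr)v_{i-1}$.

Using $2q_i=\theta\lambda/Z$ and $v_{i-1}\le\lambda/Z$, we get
$$
v_i\le\frac\lambda Z\Bigl(\theta e^{-\theta}+1-(1+\theta)e^{-\theta}\Bigr)=\frac\lambda Z\bigl(1-e^{-\theta}\bigr)=\frac\lambda Z\bigl(1-z_i^{Z}\bigr).
$$
The weighted AM–GM inequality gives $z_i^{1-Z}\le(1-Z)z_i+Z\le Z_i$, so $z_i^Z\ge z_i/Z_i$. Hence
$$v_i\le\frac\lambda Z\Bigl(1-\frac{z_i}{Z_i}\Bigr)=\frac{\lambda}{Z_i}.$$
In particular, $v_m\le\lambda/Z_m\le\lambda$. ∎

**Lemma 2.** *Take $r+1$ nomination rules on disjoint sets of pages. On each request, update the nominees. If the request is a miss and the cache is full, evict the first nominee that is cached. This policy is feasible, and its rate is at most the sum of the rates of the rules.*

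*Proof.* A full cache omits exactly $r$ pages. So when a miss occurs, one of the $r+1$ distinct nominees is cached and can make room for the requested page.

Suppose $p$ is evicted at time $s$ and next requested at time $t$. Since $p$ is a nominee at time $s$, its rule is charged $w_p$ during $(s,t]$: either when $p$ stops being the nominee, or else at $t$. For a given page, these intervals are disjoint. So, apart from start-up costs, every miss is paid for by a distinct charge. ∎

## 3. Two lower bounds on the optimum

From now on, let $G$ consist of $r$ pages with the smallest values of $q_p$, and let $N$ consist of the other $k$ pages. Put
$$\mu_G=\sum_{p\in G}\mu_p,\qquad w=\min_{p\in N}w_p .$$

**Lemma 3.** *For every $a>0$,*
$$a\,\mathrm{OPT}\ \ge\ \sum_{p\in G}\bigl(1-e^{-aq_p}\bigr)-\sum_{p\in N}e^{-aq_p},\tag{1}$$
$$\tfrac32a\,\mathrm{OPT}\ \ge\ 1-e^{-a\mu_Gw/2}-\sum_{p\in N}e^{-aq_p}.\tag{2}$$

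*Proof.* Fix a horizon $T$. For $c>0$, let $K_c(t)$ be the number of pages $p$ that the optimum fetches during $(t,t+cw_p]$. A fetch of $p$ is counted for a set of times $t$ of measure at most $cw_p$. Therefore
$$\int_0^TK_c(t)\,dt\le c\cdot(\text{optimal cost in }[0,T]).$$
Take expectations, divide by $T$ and let $T\to\infty$. This shows that any constant lower bound on $\mathbb E K_c(t)$, valid whenever $0\le t\le T-c\max_pw_p$, is also a lower bound on $c\,\mathrm{OPT}$.

Call $p$ *silent at time $t$* if it has no request in $(t,t+aw_p]$. This has probability $e^{-aq_p}$. A page that is absent from the cache at time $t$ and is not silent at $t$ must be fetched during $(t,t+aw_p]$.

For (1), at least $r$ pages are absent at time $t$. So $K_a(t)$ is at least $r$ minus the total number of pages silent at $t$. Thus $\mathbb E K_a(t)\ge r-\sum_pe^{-aq_p}$, which is the right side of (1).

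For (2), let $s$ be the time of the first request to $G$ after $t$. This time is independent of the requests to $N$. By a union bound, the event
$$s\le t+aw/2\quad\text{and}\quad\text{no page of $N$ is silent at $s$}$$
has probability at least the right side of (2). After the request at $s$ is served, the cache contains a page of $G$. Since $|N|=k$, some $p\in N$ is then absent. On the event above, this page is fetched during
$$(s,s+aw_p]\subseteq\bigl(t,t+\tfrac32aw_p\bigr],$$
so $K_{3a/2}(t)\ge1$. ∎

## 4. Proof of the theorem

For $\lambda\ge0$, define
$$A(\lambda)=\sum_{p\in G}\min(q_p,\lambda),\qquad B(\lambda)=A(\lambda)+\lambda,\qquad h(\lambda)=\bigl|\{p\in G:q_p>\lambda\}\bigr|.$$
We compare both the policy and the optimum with $B$.

**Step 1: a starting policy.** Choose $b\in N$ to minimize $w_b\min(\mu_b,\mu_G)$, and put
$$\lambda_0=\max\Bigl\{\max_{p\in G}q_p,\ \ w_b\min(\mu_b,\mu_G)\Bigr\}.$$
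By the choices of $G$ and $b$,
$$q_p\ge\lambda_0\quad\text{for all }p\in N.\tag{3}$$

The starting policy keeps $N\setminus\{b\}$ permanently cached and lets $G\cup\{b\}$ share the remaining slot. Between any two misses on $b$ there is a request to $G$, so $b$ misses at rate at most $\min(\mu_b,\mu_G)$. The policy therefore has rate at most
$$\sum_{p\in G}q_p+\lambda_0=B(\lambda_0).$$
If $\lambda_0=0$, this rate is zero and we are done. So assume $\lambda_0>0$.

**Step 2: a test that yields a policy.** Say that $\lambda>0$ *passes* if, with $h=h(\lambda)$,
$$\sum_{p\in N}e^{-2q_p/\lambda}\ \ge\ 2h+1.\tag{4}$$
*If $\lambda$ passes, there is a policy of rate at most $B(\lambda)$.*

To build it, scan $N$ in order of increasing weight, closing a group as soon as its mass reaches 1. Each closed group has mass less than 2, so (4) provides at least $h+1$ groups. Run the rule of Lemma 1 on the first $h+1$ of them. Run the constant rule on each of the $r-h$ pages $p\in G$ with $q_p\le\lambda$. These are $r+1$ rules on disjoint sets, so Lemma 2 gives a policy of rate at most
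$$(h+1)\lambda+\sum_{p\in G:\ q_p\le\lambda}q_p=B(\lambda).$$

**Step 3: a failed test yields a lower bound.** *If $0<\lambda<\lambda_0$ and $\lambda$ fails (4), then $B(\lambda)\le13.9\,\mathrm{OPT}$.*

Write $A,B,h$ for the values at $\lambda$, and put $\delta=e^{-2}=0.13533\ldots$. We apply Lemma 3 with $a=4/\lambda$. By (3), every $p\in N$ has $z_p\le\delta$. Since (4) fails,
$$\sum_{p\in N}e^{-aq_p}=\sum_{p\in N}z_p^2\le\delta(2h+1).\tag{5}$$
By concavity and monotonicity, $1-e^{-4x}\ge(1-\delta^2)\min(x,1)$ for $x\ge0$. Multiplying (1) by $\lambda$ therefore gives
$$4\,\mathrm{OPT}\ \ge\ (1-\delta^2)A-\delta(2h+1)\lambda.\tag{6}$$

*Case $h\ge1$.* Here $A\ge h\lambda\ge\lambda$, so $(2h+1)\lambda\le3A$. By (6),
$$B\le2A\le\frac{8}{1-3\delta-\delta^2}\,\mathrm{OPT}\le13.9\,\mathrm{OPT}.$$

*Case $h=0$.* Here $\max_{p\in G}q_p\le\lambda<\lambda_0$. The definition of $\lambda_0$ and the choice of $b$ then give
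$$\lambda<\lambda_0=w_b\min(\mu_b,\mu_G)\le w\mu_G ,$$
so $e^{-a\mu_Gw/2}\le\delta$. Now (2) and (5) give $6\,\mathrm{OPT}\ge(1-2\delta)\lambda$, and hence $\lambda\le8.3\,\mathrm{OPT}$. By (6),
$$A\le\frac{4+8.3\,\delta}{1-\delta^2}\,\mathrm{OPT}\le5.3\,\mathrm{OPT}.$$
Thus $B=A+\lambda\le13.6\,\mathrm{OPT}$.

**Step 4: the algorithm.** Put $\lambda_j=\lambda_0/1.005^{\,j}$, and find the first $j\ge1$ for which $\lambda_j$ fails. If $j=1$, run the starting policy. Otherwise run the policy of Step 2 for $\lambda_{j-1}$. In both cases the rate is at most
$$B(\lambda_{j-1})\le1.005\,B(\lambda_j)\le1.005\cdot13.9\,\mathrm{OPT}\le14\,\mathrm{OPT}.$$

By (3), the left side of (4) at $\lambda_j$ is at most $k\exp(-2\cdot1.005^{\,j})$. So the search ends after $O(\log\log(k+2))$ tests, each taking $O(n)$ operations. Sorting the pages takes $O(n\log n)$ operations. Updating the nominees and finding a cached one takes $O(n)$ per request. The policy is deterministic, and the theorem is proved. ∎

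## 5. Optional admission

Under *optional admission*, a policy may pay for a miss without caching the page. For this variant, [CC, Theorem 3.1] gives ratio 42. Our argument needs no spare nominee here.

**Corollary.** *Under optional admission, the theorem holds with 6 in place of 14.*

*Proof.* Inequality (1) holds with the same proof, counting every paid miss as a fetch.

Lemma 2 now needs only $r$ rules. If the cache is full at a miss and no nominee is cached, then the nominees are exactly the $r$ absent pages. The requested page is then a nominee, and we leave it outside. The charging argument applies with this action counted as an eviction.

Start with $\lambda_0=\max_{p\in G}q_p$, which satisfies (3). Keeping $G$ permanently outside has rate $A(\lambda_0)$, so we may assume $\lambda_0>0$. Replace $2h+1$ by $2h$ in (4). A passing $\lambda$ then yields $h$ groups and a policy of rate at most $A(\lambda)$. For a failing $\lambda<\lambda_0$, the derivation of (6) gives
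$$4\,\mathrm{OPT}\ge(1-\delta^2)A-2\delta h\lambda\ge(1-2\delta-\delta^2)A .$$
Step 4, with $A$ in place of $B$, gives ratio at most $1.005\cdot4/(1-2\delta-\delta^2)<6$. ∎

## 6. Credit for ideas

No result of [CC] is used above, but several of its ideas are:

- ranking pages by $q_p$ and treating the cheapest ones separately;
- evicting pages during unusually long gaps;
- packing pages into groups that each supply one page for eviction;
- merging the requests to $G$ into one stream.

Our starting policy is essentially their RobustSwap. Inequality (1) is the dual form of their ex-ante bound, and appears in this form in [CC, Appendix E.1]. Our window count proves it directly, and makes rigorous a heuristic from their technical overview. Inequality (2) replaces their ghost-page relaxation.

The recursion in Lemma 1 has the form of the classical backward induction for optimal stopping with costs; see, for example, [LM]. Ordering the pages by weight is what makes it apply to caching, because each switch can be charged to the heavier page that causes it. The inequality $z^Z\ge z/(z+Z)$ is classical. The search over $\lambda$ follows the dual approximation pattern of [HS].
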